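\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[KdV type equations with variable coefficients]{A short proof of
well-posedness for Korteweg-de Vries type equations with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider KdV-type equations whose coefficients depend on time and space.
Molinet, Talhouk and Zaiter proved that they are locally well-posed in $H^s(\R)$,
$s>1/2$, when the dispersion does not degenerate and dominates the
anti-dissipation in an integral sense. We give a short self-contained proof of
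their theorems under the same hypotheses. It rests on Kato's weighted $L^2$
identity, used with three different weights, and on an elementary interpolation.
Bourgain's spaces are not needed, and the nonlinearity is never decomposed in
frequency. The proof also shows that uniqueness is always unconditional, which
was known only in the absence of dissipation.
\end{abstract}
\maketitle

\section{Introduction and Main Results}
\subsection{Presentation of the problem}

This paper is concerned with the Cauchy problem
\begin{equation}\label{KdV1}
u_t+\alpha u_{3x}+\beta u_{2x}+\gamma u_x+\delta u=\epsilon uu_x,
\qquad u_{|t=0}=u_0 ,
\end{equation}
on $]0,T[\times\R$. The unknown is real-valued, the coefficients are bounded real
functions of $(t,x)$, and $\alpha\ge\alpha_0>0$. Such equations describe long
waves over an uneven bottom. Where $\beta>0$, the second order term is
anti-dissipative and has to be compensated by the dispersion.

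For $\beta\le0$, smooth solutions were constructed by Craig, Kappeler and Strauss
\cite{CKS}. The part played by a primitive of $\beta/\alpha$ was brought out by
Ambrose and Wright \cite{AW} and by Akhunov \cite{A}. Israwi and Talhouk \cite{IT}
reached $H^s(\R)$, $s>3/2$, with weighted energies. Molinet, Talhouk and Zaiter
\cite{MTZ} then lowered the threshold to $s>1/2$, and we know of no other proof of
their result. (For a priori bounds in $H^{-1}$ for related equations, see
\cite{IL}.) Following \cite{MV}, they insert Bourgain's spaces into a dyadic
energy method. This requires a resonance analysis, a splitting of sharp time
cut-offs, product laws in Zygmund spaces and double commutators. It also requires
three case-by-case energy estimates: one for a solution in $H^s$, and two for a
difference, in $H^{s-1}$ and in $H^s$.

Our purpose is to replace all this by a few integrations by parts. As in
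\cite{MTZ}, a change of variables first makes the dispersion constant. It leads to
\begin{equation}\label{KdV2}
u_t+u_{3x}+(B_x-b)u_{2x}+cu_x+du=euu_x+fu^2,\qquad u_{|t=0}=u_0,
\end{equation}
with $b\ge0$ and $B$ bounded. The model equation of \cite{MTZ} is the case $B=0$.
We estimate only integer derivatives $w=\partial_x^ju$ of a solution, and
differences $w=u-v$ in $L^2$. In both cases the sole obstruction is a term of the
form $\iint\phi\,u_xw^2$, and a single lemma controls it by means of
$\|u\|_{L^2\cap L^\infty}$. Fractional regularity and continuous dependence then
follow by interpolation.

The mechanism can be seen on two solutions $u$ and $W$ of $y_t+y_{3x}=0$, for which
\[
\frac{d}{dt}\int uW^2=-3\int u_xW_x^2,\qquad
\frac{d}{dt}\int u^2\int_{-\infty}^xW^2=3\int u^2W_x^2-3\int W^2u_x^2 .
\]
If $W_x=w$, the first identity turns the bad term into a time derivative. In our
setting the coefficients vary, and $W$ can only be an approximate primitive of
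$w$. The resulting errors are at worst of the form $\int|Wu_x|\,|W_x|$. The second
identity controls them, since it bounds $Wu_x$ in $L^2_{tx}$ at the price of
$\|u\|_{L^\infty}^2\|W_x\|_{L^2}^2$.

Each of these tools has a history. The weighted identity is Kato's \cite{K}, and
the weight that absorbs the anti-dissipation comes from \cite{AW,A,IT}. The first
functional is a normal form correction to the energy, of the kind used by Kwon
\cite{Kw}. The second is an interaction Morawetz, or bilinear virial, functional
\cite{PV}; for the Airy equation the corresponding inequality is in Tu and Zhou
\cite[Section 4]{TZ}. Ifrim and Tataru \cite{ITa} combine the two devices for
quasilinear Schr\"odinger flows. The interpolation goes back to Tartar \cite{T} and
Bona and Scott \cite{BSc}; see \cite{ABITZ} for a local version close to the one
proved below. Our contribution is to observe that the two functionals, with no
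frequency localization, suffice for \eqref{KdV2}.

\subsection{Main results}
Throughout, $s>1/2$ and $k=[s]+1$, so that $k-1\le s<k$. We fix any
$\sigma\in\,]\frac12,1[$ with $\sigma\le s$. The space $C^j_b$ consists of the $C^j$
functions on $\R$ that are bounded together with their first $j$ derivatives. The
$P_N$, $N=1,2,4,\dots$, are the Littlewood-Paley projectors.

\begin{definition}
A weak solution of \eqref{KdV1} or \eqref{KdV2} is a function $u\in L^\infty_TL^2$
that satisfies the equation in the sense of distributions, with
$uu_x=\frac12(u^2)_x$, and such that $u(0)=u_0$. The last condition makes sense
because $u_t\in L^\infty_TH^{-3}$.
\end{definition}

\begin{theorem}\label{thA}
Let $T\in\,]0,+\infty]$ and assume that
\begin{equation}\label{hyp}
b\ge0,\qquad B_x,b,c,e\in L^\infty_TC_b^{k+1},\qquad d,f\in L^\infty_TC_b^{k},
\qquad B,B_t,e_t\in L^\infty_{Tx}.
\end{equation}
For every $R>0$ there is a time $0<T_0(R)\le T$ with the following properties. If
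$u_0\in H^s(\R)$ and $\|u_0\|_{H^\sigma}\le R$, then \eqref{KdV2} has a solution
$u\in C([0,T_0];H^s)$, and
\begin{equation}\label{Z}
\sum_NN^{2s}\Bigl(\|P_Nu\|_{L^\infty_{T_0}L^2}^2
+\|\sqrt b\,P_Nu_x\|^2_{L^2_{T_0}L^2}\Bigr)<\infty .
\end{equation}
No other weak solution with datum $u_0$ lies in $L^\infty_{T_0}H^s$. On this set of
data, the map $u_0\mapsto u$ is continuous from $H^s$ to $C([0,T_0];H^s)$.
\end{theorem}

\begin{theorem}\label{thB}
Let $T\in\,]0,+\infty]$, $\alpha\in L^\infty_TC_b^{k+3}$,
$\beta,\gamma,\epsilon\in L^\infty_TC_b^{k+1}$, $\alpha_t,\delta\in L^\infty_TC_b^k$
and $\epsilon_t\in L^\infty_{Tx}$. Suppose that
\begin{itemize}
\item[1.] $\alpha_0\le\alpha\le\alpha_0^{-1}$ for some $\alpha_0>0$;
\item[2.] $\int_0^x\alpha^{-4/3}\alpha_t$ is bounded;
\item[3.] $\beta=\beta_1+\beta_2$ with $\beta_1,\beta_2\in L^\infty_TC_b^{k+1}$ and
$\beta_2\le0$, where $I=\int_0^x\beta_1/\alpha$ is bounded from below and $I_t$ is
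bounded.
\end{itemize}
{\rm(i)} If $I$ is bounded, the conclusions of Theorem \ref{thA} hold for
\eqref{KdV1}, with $-\beta_2$ in place of $b$.

\noindent{\rm(ii)} In general, let $h=(\alpha(t,0)/\alpha(t,x))^{1/3}\exp(I/3)$. If
$h(0)u_0\in H^s$, then \eqref{KdV1} has a solution $u$ up to a time
$T_0=T_0(\|h(0)u_0\|_{H^\sigma})$. Both $u$ and $hu$ belong to $C([0,T_0];H^s)$ and
satisfy \eqref{Z} with $b=-\beta_2$. This is the only weak solution such that
$hu\in L^\infty_{T_0}H^s$, and $h(0)u_0\mapsto hu$ is continuous in the above sense.
\end{theorem}

\begin{remark}
The second half of the sum \eqref{Z} defines the space $L^2_{[b]}(0,T_0;H^{s+1})$ of
\cite{MTZ}. Hence Theorem \ref{thA} with $B=0$ contains \cite[Theorem 1.1]{MTZ},
where uniqueness is proved only within that space unless $b\equiv0$. Part (i) of
Theorem \ref{thB} contains \cite[Theorem 1.2]{MTZ}, whose weight $g$ is comparable
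to $-\beta_2$. Part (ii) is \cite[Theorem 3.1]{MTZ}, with the datum measured through
$h(0)u_0$ as in the introduction of that paper. We do not consider the variant with
coefficients in Zygmund spaces indicated in \cite[Remark 4.1]{MTZ}.
\end{remark}

Section \ref{s2} sets up the spaces and some linear lemmas. In Section \ref{s3} we
deduce Theorem \ref{thB} from Theorem \ref{thA}. The heart of the argument is
Section \ref{s4}, and Theorem \ref{thA} is proved in Section \ref{s5}. Two classical
lemmas are proved in the appendix for completeness.

\section{Notations, function spaces and technical lemmas}\label{s2}
\subsection{Notations}
Since the results are local in time, we take $T<\infty$. We write $C_0$ for
constants that depend only on $s$, $\sigma$, $T$ and the norms in \eqref{hyp}.
Unmarked integrals are over $x\in\R$ and may stand for duality pairings. The
unmarked norm $\|\cdot\|$ is that of $L^2(\R)$. A function is \emph{regular} if it
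lies in $W^{1,\infty}([0,T];H^j)$ for every $j$.

Let $\chi$ be a smooth even function, equal to $1$ on $[-1,1]$ and supported in
$[-2,2]$. The symbol of $P_1$ is $\chi$, and that of $P_N$, $N\ge2$, is
$\chi(\xi/N)-\chi(2\xi/N)$. For a Schwartz function $\kappa$ and $\lambda\ge1$, we
denote by $J^\kappa_\lambda$ the convolution in $x$ with
$\lambda\kappa(\lambda\,\cdot)$. We write $J_\lambda$ when $\kappa$ is a fixed
nonnegative function of $C_c^\infty$ with integral $1$.

We use freely the following textbook facts: $H^\sigma$ is an algebra embedded in
$L^\infty$; functions of $C_b^j$ multiply $H^r$ for $|r|\le j$;
$\|y^2\|_{H^j}\lesssim\|y\|_{L^\infty}\|y\|_{H^j}$ for $j\ge0$; and linear operators
interpolate between Sobolev spaces. In particular, integrals such as
$\int\phi\,y_xzw$, $\phi\in C^1_b$, are continuous in $y,z,w\in H^\sigma$, so that
they can be integrated by parts as for smooth functions.

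Finally we set
\[
a=B_x-b,\qquad \cL y=y_t+y_{3x}+ay_{2x},\qquad
\cL'\psi=\psi_t+\psi_{3x}-(a\psi)_{2x},\qquad \rho=\exp(2B/3).
\]
The weight $\rho$ lies between two positive constants and satisfies
$2a\rho-3\rho_x=-2b\rho$.

\subsection{Function Spaces}
For $0<t\le T$ we define
\[
\|y\|_{X_t}=\|y\|_{L^\infty(0,t;L^2)}+\|\sqrt b\,y_x\|_{L^2(0,t;L^2)},\qquad
\|y\|_{X^j_t}=\sum_{i=0}^j\|\partial_x^iy\|_{X_t},
\]
and $\|y\|_{Z^s_b}^2=\sum_NN^{2s}\|P_Ny\|_{X_T}^2$. Thus \eqref{Z} says that
$u\in Z^s_b$ on $[0,T_0]$. If $y\in Z^s_b$, the series $\sum P_Ny$ converges in
$L^\infty_TH^s$. Hence
\begin{equation}\label{cont}
Z^s_b\cap C([0,T];L^2)\subset C([0,T];H^s).
\end{equation}

\subsection{Technical Lemmas}
The first lemma is Friedrichs' commutator lemma (see the appendix).

\begin{lemma}\label{fried}
If $q$ is Lipschitz, then
$\|[q,J^\kappa_\lambda]y_x\|\le C_\kappa\|q_x\|_{L^\infty}\|y\|$. If $q\in C^2_b$ and
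$-1\le r\le0$, the operators $[q,J_\lambda]\partial_x^2:H^{r+1}\to H^r$ have norm
$\lesssim\|q\|_{C^2_b}$ and tend strongly to $0$ as $\lambda\to\infty$.
\end{lemma}

It implies Bernstein's inequalities in $X_t$.

\begin{lemma}\label{bern}
For $0\le j\le k$,
\[
\|P_Ny\|_{X_t}\le C_0N^{-j}\|y\|_{X^j_t},\qquad
\|P_Ny\|_{X^j_t}\le C_0N^j\|P_Ny\|_{X_t}.
\]
\end{lemma}
\begin{proof}
For all $\ell\in\R$ we have
$0\le b(t,x+\ell)\le b+\ell b_x+\frac12\ell^2\|b_{2x}\|_{L^\infty}$. This gives
Glaeser's inequality $b_x^2\le2\|b_{2x}\|_{L^\infty}b$, so $\sqrt b$ is Lipschitz in
$x$. Since
$\sqrt b\,J^\kappa_Ny_x=J^\kappa_N(\sqrt b\,y_x)+[\sqrt b,J^\kappa_N]y_x$, the
operators $J^\kappa_N$ are bounded on $X_t$ uniformly in $N$. For suitable kernels
$\kappa$ we have $P_1=J_1^\kappa$, $P_N=N^{-j}J^\kappa_N\partial_x^j$ if $N\ge2$, and
$\partial_x^iP_N=N^iJ^\kappa_NP_N$. The lemma follows.
\end{proof}

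\begin{lemma}\label{transfer}
Let $(\Theta y)(t,x)=m(t,x)\,y(t,A(t,x))$, where $m\in L^\infty_TC_b^{k+1}$,
$A_x\in L^\infty_TC^k_b$, $\inf A_x>0$, and $m_t,A_t$ are bounded. Let
$g\in L^\infty_TC^2_b$ satisfy $0\le g(t,x)\lesssim b(t,A(t,x))$. Then $\Theta(t)$ is
bounded on $H^r$, $0\le r\le k$, uniformly in $t$, and $\Theta$ maps
$Z^s_b\cap C([0,T];L^2)$ into $Z^s_g\cap C([0,T];H^s)$.
\end{lemma}
\begin{proof}
By the chain rule, $\Theta(t)$ is bounded on $L^2$ and on $H^k$, which gives the
first claim. Likewise $\Theta$ maps $X_T$ and $X^k_T$ boundedly into the same spaces
built on $g$. By Lemma \ref{bern}, measuring the left-hand side with $g$,
\[
N^s\|P_N\Theta y\|_{X_T}\le\sum_KN^s\|P_N\Theta P_Ky\|_{X_T}
\lesssim\sum_K\min\bigl((N/K)^s,(K/N)^{k-s}\bigr)K^s\|P_Ky\|_{X_T}.
\]
As $0<s<k$, Young's inequality gives $\Theta y\in Z^s_g$. Finally
$t\mapsto\Theta(t)$ is strongly continuous on $L^2$, as one checks on $C_c^\infty$,
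and \eqref{cont} applies.
\end{proof}

For regular $y$ we have
\begin{equation}\label{point}
\cL(y^2)=2y\cL y+3(y_x^2)_x+2ay_x^2 .
\end{equation}
Pairing this with a weight $\psi$ gives Kato's identity
\begin{equation}\label{kato}
\frac{d}{dt}\int\psi y^2=\int(\cL'\psi)y^2+\int(2a\psi-3\psi_x)y_x^2
+2\int\psi y\,\cL y .
\end{equation}
Here $\psi$ may be any function of $L^\infty_{Tx}$ with $\psi_t$ in $L^\infty_{Tx}$ or
in $L^\infty_TH^{-3}$. We also need a version for rough $y$.

\begin{lemma}\label{rough}
Let $y\in C([0,T];L^2)\cap L^\infty_TH^{1/2}$ with $\cL y\in L^\infty_TH^{-1/2}$. Let
$\psi=\rho M$, where $M\in L^\infty_TC^3_b$, $M_t\in L^\infty_{Tx}$, $M\ge0$ and
$M_x\ge0$. Then $y_x\in L^2_{loc}([0,T]\times\R)$ and, for $0\le t\le T$,
\[
\Bigl[\int\psi y^2\Bigr]_0^t+\int_0^t\!\!\int\rho\,(3M_x+2bM)\,y_x^2
\le\int_0^t\!\!\int\bigl((\cL'\psi)y^2+2\psi y\,\cL y\bigr).
\]
\end{lemma}
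\begin{proof}
The functions $y_n=J_ny$ are regular and $2a\psi-3\psi_x=-\rho(3M_x+2bM)$. By
\eqref{kato}, the statement holds for $y_n$ with equality. We have $y_n\to y$ in
$L^2_TH^{1/2}$, and Lemma \ref{fried} shows that
$\cL y_n=J_n\cL y+[a,J_n]y_{2x}\to\cL y$ in $L^2_TH^{-1/2}$. So the first and the last
terms converge. The choice $M=2+\arctan x$ then bounds $\partial_xy_n$ in
$L^2_{loc}$, and we conclude by weak lower semicontinuity.
\end{proof}

\section{Transformation of the problem and proof of Theorem \ref{thB}}\label{s3}
\subsection{Link between solutions of \eqref{KdV1} and \eqref{KdV2}}
We assume the hypotheses of Theorem \ref{thB}. As in \cite{MTZ}, we put
$p=\alpha^{-1/3}$ and take $y=A(t,x)=\int_0^xp$ as the new space variable. Point 2
says that $A_t$ is bounded, so $A_t\in L^\infty_TC_b^{k+1}$. If $u(t,x)=v(t,y)$, then
\begin{gather*}
u_t=v_t+A_tv_y,\qquad u_x=pv_y,\qquad u_{2x}=p^2v_{2y}+p_xv_y,\\
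u_{3x}=p^3v_{3y}+3pp_xv_{2y}+p_{2x}v_y .
\end{gather*}
Since $3\alpha pp_x=-\partial_y\log\alpha$ and $p^2\beta_1=\partial_yI$, equation
\eqref{KdV1} becomes \eqref{KdV2} for $v$, with $d=\delta$, $f=0$ and
\[
B=I-\log\alpha,\quad b=-p^2\beta_2,\quad
c=A_t+\alpha p_{2x}+\beta p_x+\gamma p,\quad e=\epsilon p .
\]
The time derivative at fixed $y$ is $\partial_t-A_tp^{-1}\partial_x$. Thus
\eqref{hyp} holds, except that $B$ is only known to be bounded from below.

To make $B$ bounded we remove its smooth part. Working in the variable $y$, let
\[
G=\tfrac13J_1B,\qquad q=G_y,\qquad V=\exp(G)\,v .
\]
The function $B-3G$ is bounded because $B_y$ is. The functions $q$, $G_t$ and
$\exp(-G)$ are bounded with all their $y$-derivatives. Conjugation by $\exp(G)$
turns $\partial_y$ into $\partial_y-q$. Hence $V$ solves \eqref{KdV2} with the same
$b$ and with
\begin{gather*}
\tilde B=B-3G,\qquad \tilde e=e\exp(-G),\qquad \tilde f=-q\tilde e,\qquad
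\tilde c=c-2aq+3(q^2-q_y),\\
\tilde d=d-G_t-cq+a(q^2-q_y)-q^3+3qq_y-q_{2y}.
\end{gather*}
These coefficients satisfy \eqref{hyp}.

The computation is valid for weak solutions. Indeed, by density, the weak
formulations admit all compactly supported test functions in
$L^\infty_TH^3\cap W^{1,\infty}_TL^2$. This class is invariant under our change of
variable, and under multiplication by $p^{\pm1}$ and $\exp(\pm G)$.

\begin{remark}
A gauge removing all of $B$ would bring $B_{2y}$ into $c$, and $B_t$, $B_{3y}$ into
$d$. These functions are less regular than \eqref{hyp} requires. This is why we keep
$B$ in \eqref{KdV2} and handle it with the weight $\rho$.
\end{remark}

\subsection{Proof of Theorem \ref{thB} assuming Theorem \ref{thA}}
In case (i), let us agree that $h=1$. Then
\[
hu=\Theta V:=m\,V(t,A),\qquad m=h\exp(-G(t,A)).
\]
In case (i) $G$ is bounded, and in case (ii)
$m=\alpha(t,0)^{1/3}\exp(\tilde B(t,A)/3)$. In both cases $m$ and $1/m$ belong to
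$L^\infty_TC_b^{k+1}$ and have bounded time derivatives. By Lemma \ref{transfer},
applied to $\Theta$ and to its inverse, $\Theta(t)$ is an isomorphism of $H^\sigma$
and of $H^s$, uniformly in $t$. Existence, uniqueness and continuous dependence for
$hu$ therefore follow from Theorem \ref{thA} for $V$. The same lemma with
$g=-\beta_2$ gives $hu\in Z^s_g\cap C([0,T_0];H^s)$. Used with the multiplier
$\exp(-G(t,A))$, it gives the same conclusion for $u$. \qed

\section{Estimates on the solutions to \eqref{KdV2}}\label{s4}
In this section $u$ and $v$ are weak solutions of \eqref{KdV2} on $[0,T]$ with
\[
\|u\|_{L^\infty_TH^\sigma}\le\Lambda,\qquad\|v\|_{L^\infty_TH^\sigma}\le\Lambda .
\]
Constants denoted by $C$ may depend on $\Lambda$, whereas $C_0$ does not. Note that
$u\in C([0,T];L^2)$ and
\begin{equation}\label{Lu}
\cL u=-cu_x-du+\tfrac12e\,(u^2)_x+fu^2\in L^\infty_TH^{-1/2},
\end{equation}
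so Lemma \ref{rough} applies to $u$, to $v$ and to $u-v$.

\subsection{A trilinear estimate}
We first use Kato's identity for $u$, with a weight built from another function $W$.

\begin{lemma}\label{bil}
Let $W$ be regular and let $Q=\|W\|_{H^1}^2+\|\cL W\|^2$. Then
\[
\int_0^t\|Wu_x\|^2\le C\|W(0)\|^2+C\int_0^tQ .
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{rough} to $u$ with $M=\int_{-\infty}^xW^2$. Dropping nonnegative
terms on the left, we get
\[
3\int_0^t\!\!\int\rho W^2u_x^2\le C\|W(0)\|^2
+\int_0^t\!\!\int\bigl((\cL'\psi)u^2+2\psi u\,\cL u\bigr),\qquad\psi=\rho M .
\]
Clearly $\|M\|_{W^{1,\infty}}+\|M_{2x}\|_{L^1}\le CQ$. Integrating \eqref{point} for
$y=W$ from $-\infty$ to $x$ gives
\[
M_t+M_{3x}=3W_x^2-2aWW_x+2\int_{-\infty}^x\bigl(W\cL W+(aW)_xW_x\bigr).
\]
Moreover $\cL'\psi-\rho(M_t+M_{3x})$ is a combination of $M$, $M_x$ and $M_{2x}$ with
bounded coefficients. Hence $\|\cL'\psi\|_{L^1+L^\infty}\le CQ$. Since $u^2$ is
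bounded in $L^1\cap L^\infty$, we obtain $|\int(\cL'\psi)u^2|\le CQ$. Finally, by
\eqref{Lu},
\[
2\int\psi u\,\cL u=\int\bigl((c\psi)_x-2d\psi\bigr)u^2
+\int\bigl(2f\psi-\tfrac23(e\psi)_x\bigr)u^3\le C\|\psi\|_{W^{1,\infty}}\le CQ .
\qedhere
\]
\end{proof}

We now exchange the roles, and use Kato's identity for $W$ with a weight built from
$u$. This gives our main estimate.

\begin{lemma}\label{tri}
Let $\phi=\rho e$, and let $w\in C([0,T];L^2)\cap L^\infty_TH^\sigma$ with
$\cL w\in L^\infty_TH^{-1}$. For every $\theta>0$,
\[
\Bigl|\int_0^t\!\!\int\phi\,u_xw^2\Bigr|\le\theta\bigl(\|w(0)\|^2+\|w(t)\|^2\bigr)
+C_\theta\int_0^t\bigl(\|w\|^2+\|\cL w\|_{H^{-1}}^2\bigr).
\]
\end{lemma}
\begin{proof}
We may assume that $w$ is regular and that $\phi$ is smooth in $x$. Indeed, replace
them by $J_nw$ and $J_n\phi$. The left-hand side converges, Lemma \ref{fried} gives
$\|\cL J_nw\|_{H^{-1}}\le\|\cL w\|_{H^{-1}}+C_0\|w\|$, and we shall only use bounds on
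$\phi,\phi_x,\phi_{2x},\phi_t$.

Let $\mu\ge1$ and $W=(\mu+\partial_x)^{-1}w$. The constants $C$ below do not depend
on $\mu$. By Plancherel's theorem and the relation
$(\mu+\partial_x)\cL W=\cL w+a_xW_{2x}$,
\begin{equation}\label{W}
\mu\|W\|\le\|w\|,\qquad\|W\|_{H^1}\le\|w\|,\qquad
Q\le C\bigl(\|w\|^2+\|\cL w\|_{H^{-1}}^2\bigr).
\end{equation}
Since $w^2-W_x^2=\mu W(2W_x+\mu W)$, we have
\begin{equation}\label{wW}
\Bigl|\int\phi\,u_x(w^2-W_x^2)\Bigr|\le\|Wu_x\|^2+C\mu^2\|w\|^2 .
\end{equation}
Identity \eqref{kato} with $y=W$ and $\psi=\phi u$ reads
\begin{align}
3\int\phi\,u_xW_x^2={}&-\frac{d}{dt}\int\phi uW^2+\int\cL'(\phi u)\,W^2\nonumber\\
&+\int(2a\phi-3\phi_x)uW_x^2+2\int\phi uW\cL W .\label{nf}
\end{align}
The last two integrals are bounded by $CQ$. The equation for $u$ removes the third
derivative from $\cL'(\phi u)$, and leaves
\[
\cL'(\phi u)=\partial_x(p_1u_x+p_2u)+p_3u_x+p_4u ,
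\]
with the bounded coefficients
\begin{align*}
p_1&=3\phi_x-2a\phi,& p_2&=\phi_{2x}-(a\phi)_x,\\
p_3&=\phi\,(eu-c)-p_2,& p_4&=\phi_t+\phi\,(fu-d).
\end{align*}
One integration by parts therefore gives
\[
\Bigl|\int\cL'(\phi u)W^2\Bigr|\le C\int\bigl(|Wu_x|+|W|\bigr)\bigl(|W_x|+|W|\bigr)
\le C\bigl(\|Wu_x\|^2+Q\bigr).
\]
We integrate \eqref{wW} and \eqref{nf} in time and apply Lemma \ref{bil}. This yields
\[
\Bigl|\int_0^t\!\!\int\phi\,u_xw^2\Bigr|\le C\bigl(\|W(0)\|^2+\|W(t)\|^2\bigr)
+C\int_0^t\bigl(Q+\mu^2\|w\|^2\bigr).
\]
By \eqref{W}, it remains to choose $\mu$ so that $C\mu^{-2}\le\theta$.
\end{proof}

The third weight is $\rho$ itself. The next lemma covers both of our energy
estimates.

\begin{lemma}\label{energy}
Let $w\in C([0,T];L^2)\cap L^\infty_TH^\sigma$ with $\cL w\in L^\infty_TH^{-1/2}$.
Suppose that, for a constant $\lambda$ and a function $\cN(t)\ge\|w(t)\|$,
\[
\|\cL w\|_{H^{-1}}\le C\cN,\qquad
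\Bigl|2\int\rho w\,\cL w-\lambda\int\rho e\,(u+v)_xw^2\Bigr|\le C\cN^2 .
\]
Then $\|w\|_{X_t}^2\le C_0\|w(0)\|^2+C\int_0^t\cN^2$, where $C$ may also depend on
$\lambda$.
\end{lemma}
\begin{proof}
Since $\cL'\rho$ is bounded, Lemma \ref{rough} with $M=1$ gives
\[
\Bigl[\int\rho w^2\Bigr]_0^t+2\int_0^t\!\!\int\rho\,b\,w_x^2
\le C\int_0^t\cN^2+\lambda\int_0^t\!\!\int\rho e\,(u+v)_xw^2 .
\]
Apply Lemma \ref{tri} to $u$ and to $v$, with $4|\lambda|\theta\le\inf\rho$, and
absorb the term $\|w(t)\|^2$ into the left-hand side.
\end{proof}

\subsection{A priori estimates in $H^j(\R)$}
\begin{proposition}\label{apriori}
If $u$ is regular and $1\le j\le k$, then
\[
\|u\|_{X^j_t}\le C_0\exp(C_jt)\,\|u_0\|_{H^j},
\]
where $C_1=C(\Lambda)$, and $C_j=C(\Lambda,\|u_0\|_{H^{j-1}})$ for $j\ge2$.
\end{proposition}
\begin{proof}
By induction on $j$, we may let $C$ depend on $\|u\|_{L^\infty_TH^{j-1}}$. Let
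$w=\partial_x^iu$ with $0\le i\le j$, so that
$\cL w=\partial_x^i\cL u-[\partial_x^i,a]u_{2x}$. By \eqref{Lu},
$\|\cL u\|_{H^{j-1}}\le C\|u\|_{H^j}$, and therefore
$\|\cL w\|_{H^{-1}}\le C\|u\|_{H^j}$. Leibniz' rule gives
\begin{equation}\label{leib}
\cL w=(eu-c-ia_x)w_x+\lambda_i\,eu_xw+F,
\end{equation}
with $\lambda_0=0$, $\lambda_1=1$ and $\lambda_i=i+1$ for $i\ge2$. Up to bounded
coefficients, each term of $F$ is $\partial_x^lu$ or $u\,\partial_x^lu$ with $l\le i$,
or $\partial_x^lu\,\partial_x^{l'}u$ with $l,l'\le i-1$. Since $H^1\subset L^\infty$,
\begin{equation}\label{F}
\|F\|\le C_0\bigl(1+\|u\|_{L^\infty}+\|u\|_{H^{j-1}}\bigr)\|u\|_{H^j}.
\end{equation}
Multiplying \eqref{leib} by $2\rho w$ and integrating by parts, we get
\[
\Bigl|2\int\rho w\,\cL w-(2\lambda_i-1)\int\rho e\,u_xw^2\Bigr|\le C\|u\|_{H^j}^2 .
\]
Lemma \ref{energy} thus applies with $v=0$ and $\cN=\|u\|_{H^j}$. Summing over $i$
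gives $\|u\|_{X^j_t}^2\le C_0\|u_0\|_{H^j}^2+C\int_0^t\|u\|_{H^j}^2$, and Gronwall's
lemma concludes.
\end{proof}

\subsection{Estimate in $L^2(\R)$ on the difference of two solutions}
\begin{proposition}\label{diff}
Any two weak solutions bounded by $\Lambda$ in $L^\infty_TH^\sigma$ satisfy
\[
\|u-v\|_{X_t}\le C_0\exp(Ct)\,\|u_0-v_0\| .
\]
\end{proposition}
\begin{proof}
With $w=u-v$ and $z=u+v$ we have $\cL w=-cw_x-dw+\frac12e\,(zw)_x+fzw$. Hence
$\|\cL w\|_{H^{-1}}\le C\|w\|$, and
\[
2\int\rho w\,\cL w=\frac12\int\rho e\,z_xw^2
+\int\Bigl((\rho c)_x-2\rho d-\tfrac12(\rho e)_xz+2\rho fz\Bigr)w^2 .
\]
Apply Lemma \ref{energy} with $\cN=\|w\|$, and then Gronwall's lemma.
\end{proof}

\section{Proof of Theorem \ref{thA}}\label{s5}
\subsection{Uniqueness}
Since $H^s\subset H^\sigma$, this is contained in Proposition \ref{diff}.

\subsection{Existence}
We say that the coefficients are \emph{smooth} if \eqref{hyp} holds for every $k$.
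Our starting point is the following classical fact (see the appendix).

\begin{lemma}\label{smooth}
If the coefficients are smooth and $u_0\in H^\infty$, then \eqref{KdV2} has a regular
solution. It can be continued, up to time $T$, as long as its $H^2$ norm stays
bounded.
\end{lemma}

Proposition \ref{apriori} holds for every $j$ when the coefficients are smooth. So
this solution continues as long as its $H^\sigma$ norm stays bounded.

Let $u_0\in H^s$ with $\|u_0\|_{H^\sigma}\le R$. Let $\Pi_N$ be the sharp Fourier
cut-off to $|\xi|\le N$, and define the seminorms
\[
\omega_{N,j}(u_0)=N^{-j}\|\Pi_Nu_0\|_{H^j}+\|(1-\Pi_N)u_0\| .
\]
Plancherel's theorem and the summation of two geometric series give
\begin{equation}\label{omega}
\sum_NN^{2r}\omega_{N,j}(u_0)^2\lesssim\|u_0\|_{H^r}^2\qquad(0<r<j).
\end{equation}

\smallskip\noindent{\bf 1.} {\it Smooth coefficients.}
For dyadic $K$, let $u^K$ be the regular solution with datum $\Pi_Ku_0$. Fix $K_0$,
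and suppose that all the $u^K$ with $K\le K_0$ exist on $[0,t]$ and are bounded there
by $\Lambda$ in $H^\sigma$. Given $K\le K_0$ and $N$, put $K'=\min(K,N)$. Lemma
\ref{bern} and Propositions \ref{apriori} and \ref{diff} give, for $1\le j\le k$,
\begin{align}
\|P_Nu^K\|_{X_t}&\le C_0\bigl(N^{-j}\|u^{K'}\|_{X^j_t}
+\|u^K-u^{K'}\|_{X_t}\bigr)\nonumber\\
&\le C_0\exp(C_jt)\,\omega_{N,j}(u_0).\label{key}
\end{align}
Take $j=1$, and $r=\sigma$ in \eqref{omega}. We get
\[
\|u^K\|_{L^\infty(0,t;H^\sigma)}\le C_*\exp\bigl(C_1(\Lambda)\,t\bigr)R,
\]
where $C_*\ge1$ does not depend on $\Lambda$. Choose $\Lambda=3C_*R$, and then
$T_0\le T$ such that $\exp(C_1(\Lambda)T_0)\le2$. For $t\le T_0$, the assumed bound
$\Lambda$ improves to $2\Lambda/3$. By continuity, the finitely many $u^K$ with
$K\le K_0$ exist on $[0,T_0]$ and are bounded there by $\Lambda$ in $H^\sigma$. As
$K_0$ is arbitrary, this holds for every $K$.

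Now take $j=k$ in \eqref{key}. Since $\|\Pi_Ku_0\|_{H^{k-1}}\le\|u_0\|_{H^s}$, we
obtain
\begin{equation}\label{env}
\|P_Nu^K\|_{X_{T_0}}\le C(\|u_0\|_{H^s})\,\omega_{N,k}(u_0)
\qquad\text{for all }N,K .
\end{equation}
The time $T_0$ and this constant depend on the coefficients only through the norms
in \eqref{hyp}.

\smallskip\noindent{\bf 2.} {\it General coefficients.}
Apply $J_K$ to $B,b,c,d,e,f$. This produces smooth coefficients, preserves the sign
of $b$, and does not increase the norms in \eqref{hyp}. Let $u^K$ now denote the
solution with these coefficients and with datum $\Pi_Ku_0$. By Step 1 it exists on
$[0,T_0]$ and satisfies \eqref{env}, with $J_Kb$ in the definition of $X_{T_0}$. By
\eqref{omega} with $r=s$, the sequence $(u^K)$ is bounded in $L^\infty_{T_0}H^s$.
Hence $(u^K_t)$ is bounded in $L^\infty_{T_0}H^{-3}$.

By Ascoli's theorem, a subsequence converges in $C([0,T_0];L^2_{loc})$, and weakly-$*$
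in $L^\infty_{T_0}H^s$. The limit $u$ is a weak solution with datum $u_0$, bounded by
$\Lambda$ in $H^\sigma$. Since $\sqrt{J_Kb}\to\sqrt b$ uniformly, lower semicontinuity
gives
\begin{equation}\label{env2}
\|P_Nu\|_{X_{T_0}}\le C(\|u_0\|_{H^s})\,\omega_{N,k}(u_0).
\end{equation}
Together with \eqref{omega}, this proves \eqref{Z}. Then $u\in C([0,T_0];H^s)$ by
\eqref{cont}.

\medskip\noindent{\bf Continuity of the flow map.}
Let $u_0^n\to u_0$ in $H^s$, with all the data bounded by $R$ in $H^\sigma$, and let
$u^n$ and $u$ be the solutions. Put
$\Omega_N(u_0)^2=\sum_{K>N}K^{2s}\omega_{K,k}(u_0)^2$. By \eqref{omega}, the
seminorms $\Omega_N$ are uniformly bounded on $H^s$, and $\Omega_N(u_0)\to0$ as
$N\to\infty$. We use Proposition \ref{diff} for the frequencies up to $N$, and
\eqref{env2} for the others. This gives
\begin{align*}
\|u^n-u\|_{L^\infty_{T_0}H^s}
&\lesssim N^s\|u_0^n-u_0\|+\Omega_N(u_0^n)+\Omega_N(u_0)\\
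&\lesssim N^s\|u_0^n-u_0\|_{H^s}+\Omega_N(u_0).
\end{align*}
Letting $n\to\infty$ and then $N\to\infty$ completes the proof. \qed

\section{Appendix}
\subsection{Proof of Lemma \ref{fried}}
Let $\kappa_\lambda=\lambda\kappa(\lambda\,\cdot)$. An integration by parts gives
\[
[q,J^\kappa_\lambda]y_x(x)=\int\Bigl(\kappa_\lambda'(x-z)\bigl(q(x)-q(z)\bigr)
+\kappa_\lambda(x-z)\,q'(z)\Bigr)y(z)\,dz .
\]
The $L^1$ norms of $z\kappa_\lambda'(z)$ and $\kappa_\lambda$ do not depend on
$\lambda$, so Young's inequality proves the first claim. This also gives the bound
for $r=0$. The bound for $r=-1$ follows from
$[q,J_\lambda]\partial_x^2=\partial_x[q,J_\lambda]\partial_x-[q_x,J_\lambda]\partial_x$,
and the intermediate ones by interpolation. Strong convergence is clear on
$C_c^\infty$ and extends by density. \qed

\subsection{Proof of Lemma \ref{smooth}}
We use parabolic regularization, as in \cite{K}. Add $\nu u_{4x}$, $0<\nu\le1$, to the
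left-hand side of \eqref{KdV2}. For $t\le1$, the operator
$\exp(-t(\partial_x^3+\nu\partial_x^4))$ maps $H^{j-2}$ to $H^j$ with norm
$\lesssim(\nu t)^{-1/2}$. For $j\ge2$, the remaining terms of the equation define a
locally Lipschitz map from $H^j$ to $H^{j-2}$, of size
$\lesssim(1+\|u\|_{H^2})\|u\|_{H^j}$. By Duhamel's formula and the contraction
principle, there is a regular solution which persists as long as its $H^2$ norm is
bounded.

Let $E_j=\sum_{i\le j}\int\rho\,(\partial_x^iu)^2$. Two integrations by parts and the
inequality $\|w_x\|^2\le\|w\|\,\|w_{2x}\|$ give $-\int\rho ww_{4x}\lesssim\|w\|^2$. We
combine this with \eqref{kato} for $\psi=\rho$, with \eqref{leib} and \eqref{F}, and
with $\|u_x\|_{L^\infty}\lesssim\|u\|_{H^2}$. We obtain, uniformly in $\nu$,
\[
E_j'\lesssim\bigl(1+\|u\|_{H^2}+\|u\|_{H^{j-1}}\bigr)E_j\qquad(j\ge2).
\]
For $j=2$, this bounds $E_2$ during a time that depends only on $\|u_0\|_{H^2}$ and on
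the coefficients. By induction, every $E_j$ is bounded on the same interval. As
$\nu\to0$, Ascoli's theorem provides a regular solution of \eqref{KdV2} on that
interval. The construction can be restarted from any time, which gives the
continuation criterion. \qed

\end{document}
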